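\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CH}{\mathbb{CH}^2}
\newcommand{\So}{\Sigma^{\circ}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting minimal Lagrangian surfaces in $\CH$]
{Counting minimal Lagrangian surfaces in $\CH$ with a prescribed cubic differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

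\begin{abstract}
Let $\sigma$ be a conformal structure on a closed surface of genus $g\ge2$, and let $q\neq0$ be a
holomorphic cubic differential. Huang, Loftin and Lucia showed that, for small $t>0$, at least two
equivariant minimal Lagrangian immersions of the universal cover into $\CH$ have the data
$(\sigma,tq)$. We show that there are exponentially many. For every $(\sigma,q)$ and all small $t$
there are at least $\binom{4g-3}{2g}+2g-2$. For generic data we obtain the larger bound
$20, 1848, 175032,\dots$ in genus $2,3,4,\dots$, which grows like $108^g/\sqrt g$. As $t\to0$ the
areas approach the multiples of $2\pi$ in $[0,4\pi(g-1)]$, and each of these multiples occurs. We also
determine the range of $t$ for which an immersion exists, and show that there are exactly two just
below its upper end.
\end{abstract}

\maketitle

\section{Introduction}

The second fundamental form of a minimal Lagrangian surface in the complex hyperbolic plane $\CH$ is
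encoded by a holomorphic cubic differential, much as that of a minimal surface in hyperbolic
three-space is encoded by its Hopf differential. It is natural to ask how many surfaces share a given
conformal structure and a given differential. For immersions of the universal cover of a closed
surface that are equivariant under a representation of the fundamental group, Loftin and McIntosh
\cite{LM13} reduced this question to counting the solutions of
\begin{equation}\label{e}
\Delta u+2-2e^u-16t^2\|q\|^2e^{-2u}=0 .
\end{equation}
Here $g_\sigma$ is the hyperbolic metric of the conformal structure $\sigma$, the cubic differential is
$tq$ with $t>0$, and $e^ug_\sigma$ is the induced metric.

One solution for small $t$ was found in \cite{LM13}. The main theorem of Huang, Loftin and Lucia
\cite{HLL13} gives constants $0<T_0\le T$ such that \eqref{e} has at least two solutions for $t<T_0$,
at least one for $t=T_0$, and none for $t>T$. The parallel problem for minimal surfaces in hyperbolic
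three-manifolds goes back to Uhlenbeck \cite{Uhl83} and was continued in \cite{HL12}. In that setting
Huang, Lucia and Tarantello \cite{HLT21} closed the gap between $T_0$ and $T$ and listed the possible
blow-up behaviors as $t\to0$. They showed that the mountain pass solutions produce the simplest one,
and asked whether the others occur. Uniqueness is restored if one prescribes a dual cohomology class
in place of the differential \cite{LM19,HLT23}. When the differential is prescribed, two has remained,
as far as we know, the best lower bound in both problems.

We use the following notation throughout.
\begin{enumerate}
\item $\Sigma$ is a closed oriented surface of genus $g\ge2$ with a conformal structure $\sigma$. The
Laplacian $\Delta$, the distance $d$, the norm $\|q\|$ and integrals over $\Sigma$ refer to
$g_\sigma$. Its area is $|\Sigma|=4\pi(g-1)$.
\item $C(\sigma)$ is the space of holomorphic cubic differentials, and $q\in C(\sigma)$ is nonzero.
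Its zero set is $Z=\{p_1,\dots,p_m\}$, with orders $n_1,\dots,n_m$, so that $\sum n_i=6g-6$. We write
$n(p)\ge0$ for the order of $q$ at any point $p$.
\item The positive integers $\beta_k=\beta_k(q)$ are defined by
\begin{equation}\label{beta}
\sum_{k\ge0}\beta_kx^k=(1-x)^{1-2g}\prod_{i=1}^m(1+x+\dots+x^{n_i}).
\end{equation}
\item The \emph{Morse index} $\ind$ and the \emph{nullity} $\nul$ of a solution $u$ are the numbers of
negative and of zero eigenvalues of the linearized operator
\[
L=-\Delta+2e^u-32t^2\|q\|^2e^{-2u}.
\]
The solution is \emph{nondegenerate} if its nullity is zero.
\item The area of a solution is $\Area(u)=\int_\Sigma e^u$. For $k\in\{0,1,\dots,2g-2\}$, we say that
$u$ has \emph{level} $k$ if $|\Area(u)-2\pi(2g-2-k)|<1$.
\end{enumerate}
Our main result is the following.

\begin{theorem}\label{main}
For every $\sigma$ and every nonzero $q\in C(\sigma)$ there is $t_0>0$ such that the following hold for
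$0<t<t_0$.
\begin{enumerate}
\item Every solution of \eqref{e} has a level. The areas of the solutions of level $k$ tend uniformly
to $2\pi(2g-2-k)$ as $t\to0$.
\item There is exactly one solution of level $0$, there are at least $\beta_k+1$ solutions of level $k$
for each $1\le k\le 2g-3$, and there is at least one solution of level $2g-2$. In particular, the number
of equivariant minimal Lagrangian immersions with data $(\sigma,tq)$ is at least
\begin{equation}\label{all}
\sum_{k=0}^{2g-3}\beta_k+2g-2\ \ge\ \binom{4g-3}{2g}+2g-2 .
\end{equation}
\item Suppose that all solutions for this $t$ are nondegenerate. Then for each $0\le k\le 2g-3$ there are
at least $\beta_k$ solutions of level $k$ and index $2k$, and at least $\beta_k$ solutions of level
$k+1$ and index $2k+1$.
\item For almost every $q\in C(\sigma)$, the hypothesis of {\rm(iii)} holds for almost every $t$, and the
number of immersions is then at least
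\begin{equation}\label{generic}
2\sum_{k=0}^{2g-3}\beta_k=2^{4g-5}\binom{3g-\frac72}{2g-3}.
\end{equation}
\end{enumerate}
\end{theorem}

For $g=2,3,4$ the right-hand side of \eqref{all} is $7$, $88$, $1293$, and that of \eqref{generic} is
$20$, $1848$, $175032$. They grow like $16^g/\sqrt g$ and $108^g/\sqrt g$. Part (ii) assumes nothing about
$q$ or about the solutions, and it counts them without multiplicity. For every $q$ with simple zeros it
already gives more than half of \eqref{generic}.

Some restriction on $t$ is necessary, by the next result. Its first two assertions are the cubic
counterparts of \cite[Theorem A]{HLT21}.

\begin{theorem}\label{range}
Let $T_0$ be the constant of \cite{HLL13}. Equation \eqref{e} has a solution if and only if $t\le T_0$.
It has exactly one for $t=T_0$, and exactly two for all $t<T_0$ sufficiently close to $T_0$.
\end{theorem}

The proof of Theorem \ref{main} is by Morse theory and has two main steps. First, we find $\beta_k$
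independent homology classes of degree $2k$, and $\beta_k$ of degree $2k+1$, at prescribed energies.
They are detected by systems of disjoint curves that may end at the zeros of $q$. Second, we use
H\"ormander's $L^2$ estimate to show that $\ind+\nul\le2k$ at level $k\le 2g-3$. The two steps meet
exactly in degree $2k$. An isolated critical point, however degenerate, carries at most one class in
degree $\ind+\nul$, and this is what removes all genericity from part (ii).

Several ideas come from the theory of singular mean field equations. The number $\beta_k$ is the
Leray--Schauder degree found by Chen and Lin \cite{CL15} for such an equation with sources $n_i$ and total
mass between $8\pi k$ and $8\pi(k+1)$, although we do not use their theorem. Counting solutions by placing
bubbles on circles in the surface is due to Bartolucci, De Marchis and Malchiodi \cite{BDM11}, who use
$g$ circles and assume nondegeneracy. The cylindrical metric near a source, and the use of angular
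moments to improve the Moser--Trudinger inequality, are due to Bartolucci and Malchiodi \cite{BM13}. We
prove a version of their inequality by entropy duality, a classical method that has recently been
applied to positive sources in \cite{AHWZ26}. Our index estimate localizes the Bochner-type argument by
which \cite{HLT23} shows that critical points of the Donaldson functional are strict local minima.

We prove only lower bounds for small $t$. We do not know whether \eqref{generic} is attained by some
data, nor whether (iii) survives without nondegeneracy, and our $t_0$ is not explicit.

\subsection*{Plan of the paper}
In \S\ref{sec:setup} we set up the variational problem and recall what we need from Morse theory. In
\S\ref{sec:asym} we analyze sequences of solutions, and prove Theorem \ref{main}(i) and Theorem
\ref{range}. The index estimate and generic nondegeneracy are in \S\ref{sec:index}. In \S\ref{sec:non}
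we construct the homology classes and finish the proof of Theorem \ref{main}.

\section{The Structure Equation and Its Functional}\label{sec:setup}

\subsection{The structure equation}
By \cite{LM13} and \cite[\S2]{HLL13}, each solution of \eqref{e} determines an equivariant minimal
Lagrangian immersion of the universal cover of $\Sigma$ into $\CH$ with data $(\sigma,tq)$, unique up to
holomorphic isometries, and every such immersion arises in this way. Different solutions give different
induced metrics. So it suffices to count solutions. Put
\[
v=-2u,\qquad h=\|q\|^2,\qquad \lambda=-\log(32t^2),\qquad P=P_v=e^{-\lambda}he^v .
\]
Small $t$ corresponds to large $\lambda$. Equation \eqref{e} becomes
\begin{equation}\label{v}
-\Delta v=P+4e^{-v/2}-4,
\end{equation}
and $L=-\Delta+2e^{-v/2}-P$. The maximum principle gives $v\ge0$, and integration gives
\begin{equation}\label{rho}
\rho(v):=\int_\Sigma P=16\pi(g-1)-4\Area(u).
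\end{equation}
Thus the area $2\pi(2g-2-k)$ corresponds to $\rho=8\pi k$. The right-hand side of \eqref{v} is bounded
in $L^1$. Hence $v-\bar v$ is bounded in $L^1$, uniformly over all solutions and all $\lambda$, where
$\bar v$ denotes the average of $v$.

\subsection{The functional}
We use the sharp Moser--Trudinger inequality \cite{Fon93}:
\begin{equation}\label{MT}
\log\int_\Sigma e^{v-\bar v}\le\frac1{16\pi}\int_\Sigma|\nabla v|^2+C,\qquad v\in H^1(\Sigma).
\end{equation}
The solutions of \eqref{v} are the critical points of the smooth functional
\[
I(v)=E(v)-\int_\Sigma P_v,\qquad E(v)=\int_\Sigma\Big(\frac12|\nabla v|^2+4v+8e^{-v/2}\Big),
\]
on $H^1(\Sigma)$, and $L$ is its Hessian. We write $I^c=\{I\le c\}$, and
\[
N(v)=\log\int_\Sigma he^v,\qquad \mu_v=e^{-N(v)}he^v\,dA .
\]
So $\mu_v$ is a probability measure and $\int_\Sigma P_v=e^{N(v)-\lambda}$.

\begin{lem}
For each $\lambda$, the functional $I$ satisfies the Palais--Smale condition.
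\end{lem}

\begin{proof}
Let $I(v_j)$ be bounded and $I'(v_j)\to0$. Testing $I'(v_j)$ with the constant $1$ gives
$\int P_{v_j}+4\int e^{-v_j/2}\to4|\Sigma|$. So $\int P_{v_j}$ is bounded, and hence so is $E(v_j)$. Since
$4s+8e^{-s/2}\ge|s|$, the sequence is bounded in $H^1$. By \eqref{MT} and Rellich's theorem, the
nonlinear terms of \eqref{v} converge in $L^2$ along a subsequence. That subsequence converges in $H^1$.
\end{proof}

\subsection{Critical groups}
Homology has rational coefficients. We denote by $C_i(v)$ the critical groups of $I$ at an isolated
critical point $v$. The Hessian is Fredholm, so the following facts apply; see \cite[Chapter 8]{MW89}
or \cite[Chapter I]{Cha93}.
\begin{itemize}
\item[(M1)] $C_i(v)=0$ unless $\ind(v)\le i\le\ind(v)+\nul(v)$. If $C_i(v)\ne0$ for
$i=\ind(v)+\nul(v)$, then $C_i(v)=\Q$ and all other critical groups vanish.
\item[(M2)] If $a<b$ are regular values and there are finitely many critical points with $a<I<b$, then
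$\dim H_i(I^b,I^a)\le\sum\dim C_i(v)$, the sum being over these points.
\end{itemize}
Also, almost every real number is a regular value of $I$, by Lyapunov--Schmidt reduction and Sard's
theorem. We need a variant of (M2) that allows non-isolated critical points of small index.

\begin{lem}\label{count}
Let $a<b$ be regular values. Suppose that the set of solutions with $a<I<b$ is the disjoint union of a
finite set $K_1$ and a compact set $K_0$ on which $\ind+\nul<i$. Then
$\dim H_i(I^b,I^a)\le\sum_{v\in K_1}\dim C_i(v)$.
\end{lem}

\begin{proof}
By the theorem of Marino and Prodi \cite{MP75}, there is an arbitrarily $C^2$-small perturbation of $I$,
supported in an arbitrarily small neighborhood of $K_0$, that satisfies the Palais--Smale condition and
has only finitely many critical points in that neighborhood, all nondegenerate. At each point of $K_0$
the Hessian is coercive on a closed subspace of codimension less than $i$. This condition is open and
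$K_0$ is compact, so the new critical points have index less than $i$. The sets $I^a$ and $I^b$ are
unchanged. Now apply (M1) and (M2) to the perturbed functional.
\end{proof}

\section{Asymptotic Behavior and the Range of Existence}\label{sec:asym}

The masses in this section are those familiar from \cite{BM91,Li99,BT02}, and Proposition \ref{blow}
is the cubic analogue of part of \cite[Theorem D]{HLT21}. We give proofs because we also need
information at small scales near the zeros of $q$. They use the symmetrization argument of \cite{OS03}.

\subsection{Local masses}
Fix $p\in\Sigma$, let $n=n(p)$, and let $z$ be a holomorphic coordinate centered at $p$. Put
$D_R=\{|z|<R\}$. We take $R\le\frac14$ so small that $\overline{D}_{2R}$ lies in the chart and contains
no zero of $q$ other than possibly $p$. Let $\Delta_0$ and $d^2z$ be the Euclidean Laplacian and area
element. For a solution $v$, write
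\[
P\,dA=f\,d^2z,\qquad U(z)=\frac1{2\pi}\int_{D_{2R}}\log\frac1{|z-y|}\,f(y)\,d^2y .
\]
The function $v-\bar v-U$ is bounded in $L^1(D_{2R})$ and has bounded Laplacian, so it is bounded in
$C^1(D_R)$. Therefore
\begin{equation}\label{local}
v=\bar v+U+O(1),\qquad f=|z|^{2n}e^{U+b},\qquad |\nabla b|\le C\qquad\text{in }D_R,
\end{equation}
with bounds independent of $v$ and $\lambda$.

\begin{lem}\label{atom}
Let $v_j$ be solutions for arbitrary parameters $\lambda_j$, and let either $r_j\equiv1$ or $r_j\to0$.
Suppose that $r_j^2f_j(r_jz)\,d^2z$ converges vaguely to a measure $\nu$, on $D_R$ in the first case
and on $\C$ in the second. If $a$ is an atom of $\nu$, its mass is $8\pi(1+n)$ when $a=0$, and $8\pi$
when $a\ne0$.
\end{lem}

\begin{proof}
The rescaled densities, which we still call $f_j$, have the form given in \eqref{local}, with $U_j$ the
potential of $f_j$ on $D_{2R/r_j}$. Their total masses are bounded. Let $\chi$ be a smooth function equal
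to $1$ on $D_1$ and supported in $D_2$. For small $s>0$ put $X(z)=\chi((z-a)/s)(z-a)$. Expanding
$\int\operatorname{div}(f_jX)=0$ and symmetrizing the term that contains $\nabla U_j$, we get
\[
\int\Big(\operatorname{div}X+2n\frac{X\cdot z}{|z|^2}+X\cdot\nabla b_j\Big)f_j
=\frac1{4\pi}\iint\frac{(X(z)-X(y))\cdot(z-y)}{|z-y|^2}f_j(z)f_j(y).
\]
The kernel on the right is bounded independently of $s$. It equals $1$ when both points are within $s$
of $a$, and it is $O(\sqrt s)$ when one of them is at distance at least $\sqrt s$ from $a$. Let $M$ be the
mass of the atom, and let first $j\to\infty$ and then $s\to0$. Since
$\nu(\{0<|z-a|\le\sqrt s\})\to0$, the right-hand side tends to $M^2/4\pi$. The left-hand side tends to
$2(1+n)M$ if $a=0$, and to $2M$ otherwise.
\end{proof}

Let $\So=\Sigma\setminus Z$. Fix a smooth complete metric on $\So$ that equals $|dz|^2/|z|^2$ near each
$p_i$, so that its ends are cylinders. We write $\hat d$ and $\hat B$ for its distance and its balls.

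\begin{cor}\label{small}
For every $\eta>0$ there is $r>0$ such that $\int_{\hat B(x,r)}P\le8\pi+\eta$ for all $x\in\So$, all
$\lambda$ and all solutions.
\end{cor}

\begin{proof}
Otherwise there are solutions $v_j$ and balls, with radii tending to $0$ and centers $x_j\to p\in\Sigma$,
that carry mass greater than $8\pi+\eta$. Pass to a subsequence and apply Lemma \ref{atom}, with $r_j=1$
if $p\notin Z$ and with $r_j=|z(x_j)|$ if $p\in Z$. In both cases we find an atom whose mass should be
$8\pi$ but is at least $8\pi+\eta$.
\end{proof}

\subsection{Compactness and quantization}
By \cite{HLL13}, there are no solutions unless $\lambda$ exceeds a fixed constant.

\begin{pro}\label{blow}
Let $v_j$ be solutions with parameters $\lambda_j$, and suppose that $P_j\,dA$ converges weakly to $\mu$.
\begin{enumerate}
\item If $\lambda_j$ is bounded, then a subsequence of $v_j$ converges in $C^2$.
\item If $\bar v_j\to\infty$, then $\rho(v_j)\to16\pi(g-1)$.
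\item If $\lambda_j\to\infty$ and $\bar v_j$ is bounded, then
\[
\mu=8\pi\sum_{p\in S}(1+n(p))\delta_p,\qquad k:=\sum_{p\in S}(1+n(p))\le2g-3,
\]
for a finite, possibly empty, set $S$. On compact subsets of $\Sigma\setminus S$, the functions $v_j$ are
uniformly bounded and $P_j\to0$ uniformly.
\end{enumerate}
\end{pro}

\begin{proof}
If $\bar v_j\to\infty$, then $v_j\to\infty$ in measure. Since $e^{-v_j/2}\le1$, the areas tend to $0$,
and (ii) follows from \eqref{rho}.

Suppose now that $\bar v_j$ is bounded. Let $S$ be the set of atoms of $\mu$. By Lemma \ref{atom} it is
finite and the masses are as stated. If $p\notin S$, choose $R$ with $\int_{D_{2R}}f_j\le\pi$ for large
$j$. As in \cite{BM91}, Jensen's inequality gives
\[
e^{2U_j(z)}\le\Big(\int_{D_{2R}}f_j\Big)^{-1}\int_{D_{2R}}\frac{f_j(y)}{|z-y|}\,d^2y\qquad(z\in D_R).
\]
By \eqref{local}, $f_j$ is then bounded in $L^2(D_R)$, and so $v_j$ is bounded on $D_{R/2}$. Thus $v_j$ is
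locally bounded outside $S$. If $\lambda_j\to\infty$, it follows that $P_j\to0$ locally uniformly outside
$S$. The areas are at least $|\Sigma|e^{-\bar v_j/2}$, so $k<2g-2$ by \eqref{rho}. This proves (iii).

Finally, let $\lambda_j$ be bounded. By Jensen's inequality,
\[
\rho(v_j)\ge|\Sigma|\exp\big(\bar v_j-\lambda_j+\overline{\log h}\,\big),
\]
so $\bar v_j$ is bounded and the previous paragraph applies. If $p\in S$, then
$\liminf U_j(z)\ge4(1+n)\log(1/|z|)$. By \eqref{local} we get $\liminf f_j\ge c|z|^{-2n-4}$ near $p$,
which contradicts Fatou's lemma. So $S$ is empty and $v_j$ is bounded, and (i) follows from elliptic
estimates.
\end{proof}

\begin{cor}\label{levels}
Theorem \ref{main}{\rm(i)} holds. For small $t$ there is exactly one solution of level $0$, and $L>0$ at
this solution.
\end{cor}

\begin{proof}
By Proposition \ref{blow}, any sequence of solutions with $t_j\to0$ has a subsequence along which
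$\rho\to8\pi k$ for some integer $0\le k\le2g-2$. This gives the first claim. If $k=0$, we are in case
(iii) with $S$ empty. A further subsequence then converges in $C^2$ to a solution of
$-\Delta v=4e^{-v/2}-4$, which is $v=0$. At $(v,t)=(0,0)$ we have $L=-\Delta+2$, and the implicit function
theorem gives the rest.
\end{proof}

\subsection{Solutions near $T_0$}

\begin{proof}[Proof of Theorem \ref{range}]
By \cite[\S3]{HLL13}, there is a solution for each $t\le T_0$, and at $t=T_0$ there is a solution $v_*$
whose linearized operator $L_*$ is nonnegative and has a nontrivial kernel. This kernel is spanned by a
positive function $\varphi$. Write \eqref{v} as $-\Delta v=\Phi(v,t)$. The function $\Phi$ is strictly
convex in $v$, and it is strictly increasing in $t>0$ at points of $\So$. If $v$ is a solution for some
$t\ge T_0$, then
\[
0=\int_\Sigma\varphi\,L_*(v-v_*)
=\int_\Sigma\varphi\,\big[\Phi(v,t)-\Phi(v_*,T_0)-\Phi_v(v_*,T_0)(v-v_*)\big].
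\]
The bracket is nonnegative, and it vanishes identically only if $t=T_0$ and $v=v_*$. This proves the first
two assertions.

By Proposition \ref{blow}(i), all solutions for $t$ near $T_0$ are then close to $v_*$. Since
$\int\varphi\,\Phi_t>0$, the implicit function theorem shows that the solutions near $(v_*,T_0)$ form a
smooth curve $s\mapsto(v_*+s\varphi+O(s^2),t(s))$ with $t(0)=T_0$. Differentiating the equation once and
twice in $s$, and integrating against $\varphi$, gives
\[
t'(0)=0,\qquad t''(0)=-\frac{\int_\Sigma\Phi_{vv}\varphi^3}{\int_\Sigma\Phi_t\,\varphi}<0 .
\]
So each value of $t$ slightly below $T_0$ is taken exactly twice.
\end{proof}

\section{The Morse Index}\label{sec:index}

\subsection{The $L^2$ estimate}
We use H\"ormander's estimate in the following form \cite{Hor65,Ber10}. Let $Y$ be $\C$ or a closed
Riemann surface, and let $\Lambda$ be a holomorphic line bundle on $Y$ with a smooth Hermitian metric,
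written locally as $e^{-\psi}$, such that $\Delta_0\psi>0$. If $w$ is a smooth compactly supported section
of $K_Y\otimes\Lambda$ that is orthogonal to all square integrable holomorphic sections, then
\begin{equation}\label{H}
\int_Y|w|^2e^{-\psi}\,d^2z\le4\int_Y\frac{|w_{\bar z}|^2}{\Delta_0\psi}\,e^{-\psi}\,d^2z .
\end{equation}

Each solution provides such a metric. Write $g_\sigma=e^{2\omega}|dz|^2$, so that
$\Delta_0\omega=e^{2\omega}$. With $P\,dA=f\,d^2z$ as before, equation \eqref{v} says
\begin{equation}\label{curv}
f=e^{-\lambda}|q|^2e^{v-4\omega},\qquad \Delta_0(4\omega-v)=f+\kappa,\qquad\kappa=4e^{2\omega-v/2}>0 .
\end{equation}
We extend the Hessian to complex-valued functions as the Hermitian form
\[
Q(\varphi)=\int_\Sigma|\nabla\varphi|^2+(2e^{-v/2}-P)|\varphi|^2 .
\]
Since $\Sigma$ is closed, Stokes' theorem gives
$\int_\Sigma|\nabla\varphi|^2=4\int_\Sigma|\varphi_{\bar z}|^2\,d^2z$.

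\subsection{The index estimate}

\begin{theorem}\label{index}
For all small $t$, every solution of level $k\le2g-3$ satisfies $\ind+\nul\le2k$.
\end{theorem}

\begin{proof}
Suppose not, and take counterexamples $v_j$ of a fixed level $k\le 2g-3$ with $\lambda_j\to\infty$. After
passing to a subsequence, we are in case (iii) of Proposition \ref{blow}, with the same $k$. We will find,
for large $j$, a complex subspace of $C^\infty(\Sigma,\C)$ of codimension at most $2k$ on which $Q$ is
positive definite. This is a contradiction, because $Q\le0$ on the complex span of the eigenfunctions of
$L$ with nonpositive eigenvalues. We omit the index $j$ from the notation.

For $p\in S$ choose coordinate discs $B_p'\Subset B_p$ centered at $p$, such that the $B_p$ have disjoint
closures and hyperbolic area less than $1$. Choose $0\le\chi_p\le1$, smooth, supported in $B_p'$ and equal
to $1$ near $p$. Let $n=n(p)$. For large $j$,
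\[
\int_{B_p}(f+\kappa)\,d^2z\le8\pi(1+n)+o(1)+4<8\pi(1+n)+4\pi .
\]
So there is a smooth positive function $\tau$ on $\C$ that equals $f+\kappa$ on $B_p'$, is $O(|z|^{-4})$ at
infinity, and has integral $M<8\pi(1+n)+4\pi$. Put
\[
\psi(z)=\frac1{2\pi}\int_\C\log|z-y|\,\tau(y)\,d^2y .
\]
Then $\Delta_0\psi=\tau$, and $\psi=\frac M{2\pi}\log|z|+O(1)$ at infinity. An entire function in
$L^2(\C,e^{-\psi})$ is therefore a polynomial, and its degree $\ell$ satisfies $2\ell+2<M/2\pi$, hence
$\ell<2(1+n)$. These functions form a space of dimension at most $2(1+n)$.

By \eqref{curv}, the function $\psi-4\omega+v-\lambda$ is harmonic on $B_p'$. Write it as
$2\operatorname{Re}F$ with $F$ holomorphic. Then $f=|qe^F|^2e^{-\psi}$ on $B_p'$. Given
$\varphi\in C^\infty(\Sigma,\C)$, let $w=qe^F\chi_p\varphi$, extended by zero to $\C$. We require $w$ to be
orthogonal to the polynomials above. This imposes at most $2(1+n)$ linear conditions on $\varphi$, and
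\eqref{H} then gives
\begin{equation}\label{locH}
\int_\Sigma P|\chi_p\varphi|^2\le4\int_{B_p'}\frac{P}{P+4e^{-v/2}}\,|(\chi_p\varphi)_{\bar z}|^2\,d^2z .
\end{equation}
Doing this for all $p\in S$ imposes at most $2k$ conditions.

Let $\Omega$ be the complement in $\Sigma$ of small open discs about the points $p\in S$ on which
$\chi_p=1$. On $\Omega$ we have $P\to0$ uniformly and $e^{-v/2}\ge c>0$. Hence the fraction in \eqref{locH}
tends to $0$ uniformly on $\Omega$, and it is at most $1$ everywhere. Summing over $p$, we obtain numbers
$\eps_j\to0$, independent of $\varphi$, with
\begin{align*}
\int_\Sigma P|\varphi|^2&\le\sum_{p\in S}\int_\Sigma P|\chi_p\varphi|^2+\int_\Omega P|\varphi|^2\\
&\le4\int_{\Sigma\setminus\Omega}|\varphi_{\bar z}|^2\,d^2z+\eps_j\int_\Omega|\varphi_{\bar z}|^2\,d^2z
+\eps_j\int_\Omega|\varphi|^2 .
\end{align*}
For large $j$ the last line is at most $\int_\Sigma|\nabla\varphi|^2+\int_\Sigma e^{-v/2}|\varphi|^2$. Thus
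$Q(\varphi)\ge\int_\Sigma e^{-v/2}|\varphi|^2$, as required.
\end{proof}

\subsection{Generic nondegeneracy}
The computation in the next proof is essentially the positivity of the second variation in \cite{HLT23}.

\begin{pro}\label{sard}
For almost every $q\in C(\sigma)$ and almost every $t>0$, all solutions of \eqref{e} are nondegenerate.
\end{pro}

\begin{proof}
Define the smooth map $\mathcal G:W^{2,2}(\Sigma)\times C(\sigma)\to L^2(\Sigma)$ by
\[
\mathcal G(v,q)=-\Delta v-32\|q\|^2e^v-4e^{-v/2}+4 .
\]
Its derivative in $v$ is $L$, with $t=1$. We claim that its full derivative is onto at every zero. If not,
some nonzero real $\varphi\in\ker L$ is orthogonal to the image of the derivative in $q$. Varying $q$ in the
directions $q'$ and $iq'$, we find $\int_\Sigma\varphi\,q\,\overline{q'}\,e^{v-4\omega}d^2z=0$ for all
$q'\in C(\sigma)$. Apply \eqref{H} on $\Sigma$ with $\Lambda=K_\Sigma^2$, $\psi=4\omega-v$ and $w=\varphi q$.
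By \eqref{curv} this gives $\int P\varphi^2\le\int|\nabla\varphi|^2$. Hence $Q(\varphi)>0$, which contradicts
$L\varphi=0$.

So $\mathcal G^{-1}(0)$ is a smooth manifold of the same dimension as $C(\sigma)$. The critical points of its
projection to $C(\sigma)$ are the degenerate solutions. The critical values form a null set by Sard's
theorem, and Fubini's theorem in polar coordinates finishes the proof.
\end{proof}

\section{Non-Uniqueness}\label{sec:non}

\subsection{An improved Moser--Trudinger inequality}
Let $r\in(0,1)$ be so small that the discs $B(p_i,2r)$ are disjoint. We call $(x_1,\dots,x_\ell)\in(\So)^\ell$
\emph{$r$-admissible} if $\hat d(x_a,x_b)\ge r$ for $a\ne b$ and if, for each $i$, at most $1+n_i$ of the
points lie in $B(p_i,r)$. This condition becomes weaker as $r$ decreases.

\begin{pro}\label{IMT}
Let $1\le\ell\le2g-2$ and $r,\delta>0$. There is $C$ with the following property. If $v\in H^1(\Sigma)$
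and the set of $r$-admissible $\ell$-tuples has $\mu_v^{\otimes\ell}$-measure at least $\delta$, then
\[
E(v)\ge8\pi\ell\,N(v)-C .
\]
\end{pro}

\begin{proof}
Constants in this proof depend on $\sigma,q,\ell,r,\delta$, but not on $v$.

\emph{Step 1: there are Borel sets $A_1,\dots,A_\ell$ with $\mu_v(A_a)\ge c>0$ such that every tuple in
$A_1\times\dots\times A_\ell$ is $(r/10)$-admissible.}
Divide $\So$ into $m+1$ regions, namely the punctured discs $B(p_i,r)\setminus\{p_i\}$ and the rest. Some
product $R_1\times\dots\times R_\ell$ of regions contains a set of $r$-admissible tuples of measure at least
$\delta(m+1)^{-\ell}$. The $i$-th disc occurs at most $1+n_i$ times among its factors.

Since the ends of $\So$ are cylinders, we can partition $\So$ into Borel cells of $\hat d$-diameter at most
$r/10$ so that each ball $\hat B(x,r/10)$ meets at most $C_0$ cells. Label the cells independently and
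uniformly at random by $1,\dots,\ell$. Let $A_a$ be the set of $x\in R_a$ such that all cells meeting
$\hat B(x,r/10)$ have label $a$. These sets are at mutual $\hat d$-distance at least $r/10$, so all tuples in
their product are $(r/10)$-admissible. An $r$-admissible tuple in $\prod R_a$ lies in $\prod A_a$ with
probability at least $\ell^{-C_0\ell}$, because its points involve disjoint families of cells. By Fubini's
theorem, some labeling has $\prod\mu_v(A_a)\ge\delta(m+1)^{-\ell}\ell^{-C_0\ell}$.

\emph{Step 2: with $r'=r/10$, every $r'$-admissible tuple satisfies}
\begin{equation}\label{master}
\prod_{a<b}d(x_a,x_b)^4\ge c\prod_ah(x_a).
\end{equation}
Indeed, $\hat d(x,y)\ge r'$ implies $d(x,y)\ge c\max\{d(x,Z),d(y,Z)\}$. It follows that $d(x_a,x_b)$ is
bounded below unless both points lie in the same disc $B(p_i,r')$. If that disc contains $\ell_i\le1+n_i$ of
the points, then the products over these points satisfy
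\[
\prod_{a<b}d(x_a,x_b)^4\ge c\prod_ad(x_a,p_i)^{2(\ell_i-1)}\ge c\prod_ad(x_a,p_i)^{2n_i}\ge c\prod_ah(x_a).
\]
As $h$ is bounded, \eqref{master} follows.

\emph{Step 3: duality.} Let $G(x,y)=-\frac1{2\pi}\log d(x,y)+O(1)$ be the Green function of $-\Delta$ with
mean zero. Let $\nu_a$ be the density of the probability measure $\mu_v|_{A_a}/\mu_v(A_a)$. It lies in $L^2$,
so all integrals below are finite. Put
\[
w_a=8\pi\int_\Sigma G(\cdot,y)\nu_a(y),\qquad G_{ab}=\iint G(x,y)\nu_a(x)\nu_b(y).
\]
Jensen's inequality and \eqref{MT} give
\[
8\pi G_{aa}-\int\nu_a\log\nu_a=\int\nu_a(w_a-\log\nu_a)\le\log\int e^{w_a}\le4\pi G_{aa}+C,
\]
so that $4\pi G_{aa}\le\int\nu_a\log\nu_a+C$. Expanding $\int|\nabla(v-\sum w_a)|^2\ge0$ gives
\[
\frac12\int|\nabla v|^2\ge8\pi\sum_a\int(v-\bar v)\nu_a-32\pi^2\sum_{a,b}G_{ab}.
\]
On $A_a$ we have $v=N(v)+\log\mu_v(A_a)+\log\nu_a-\log h$. When we substitute this, the entropy terms absorb
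the terms $G_{aa}$, and we are left with
\[
\frac12\int|\nabla v|^2\ge8\pi\ell(N(v)-\bar v)
+8\pi\int_{\Sigma^\ell}\log\frac{\prod_{a<b}d(x_a,x_b)^4}{\prod_ah(x_a)}\prod_a\nu_a(x_a)-C .
\]
The last integral is bounded below by \eqref{master}. Using Jensen's inequality once more,
\[
E(v)\ge8\pi\ell N(v)+(4|\Sigma|-8\pi\ell)\bar v+8|\Sigma|e^{-\bar v/2}-C .
\]
Since $4|\Sigma|\ge8\pi\ell$, the sum of the two middle terms is bounded below.
\end{proof}

\begin{cor}\label{energy}
There is $C$ such that, for all small $t$, every solution of level $k$ satisfies $I(v)\ge8\pi k\lambda-C$.
\end{cor}

\begin{proof}
We have $I=E-\rho$ and $N=\lambda+\log\rho$. The case $k=0$ is clear, since $E\ge0$. Let $v_j$ be solutions of
level $k\ge1$ with $\lambda_j\to\infty$ and $P_j\,dA\to\mu$. It suffices to verify the hypothesis of Proposition
\ref{IMT} for large $j$, with $\ell=k$ and with $r,\delta$ independent of $j$.

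If $\mu$ is not purely atomic, there are $k$ disjoint closed discs in $\So$ whose interiors have positive
$\mu$-measure. Their product consists of $r$-admissible tuples for small $r$, and we are done.

Otherwise Lemma \ref{atom} gives $\mu=8\pi\sum_{p\in S}(1+n(p))\delta_p$ with $\sum(1+n(p))=k$. Take small discs
$B_p$ about these points whose closures are disjoint and contain no other zeros of $q$. Let $r$ be given by
Corollary \ref{small} with $\eta=1/(6g-6)$. Choose $1+n(p)$ points in $B_p\setminus Z$ one after another, each
outside the $\hat d$-balls of radius $r$ about the previous ones. At each step the available set has
$P_j\,dA$-measure at least
\[
8\pi(1+n(p))-o(1)-n(p)(8\pi+\eta)\ge1 .
\]
The $k$-tuples obtained in this way have measure bounded below, and they are all admissible for one
sufficiently small radius.
\end{proof}

\subsection{Systems of curves}
A \emph{$k$-system} $\Gamma$ consists of $k$ disjoint smooth cooriented curves $\Gamma_1,\dots,\Gamma_k$ in $\So$.
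Each is either a simple closed curve, or a simple arc that joins two different zeros of $q$ and is radial near
its ends. We require that \emph{at most $n_i$ arcs end at $p_i$}. Through intersection numbers, each $\Gamma_a$
defines a class $[\Gamma_a]$ in $V=H^1(\So;\Q)$.

\begin{lem}\label{span}
The products $[\Gamma_1]\cdots[\Gamma_k]$, taken over all $k$-systems, span a subspace of $\Sym^kV$ of dimension
at least $\beta_k$.
\end{lem}

\begin{proof}
Fix a closed disc $\mathbb D\subset\Sigma$ with $Z$ in its interior. Let $V_0\subset V$ be the image of
$H^1(\Sigma;\Q)$, which has dimension $2g$. Every primitive integral class in $H^1(\Sigma)$ is the class of a
simple closed curve outside $\mathbb D$. So for each $\ell$, the systems formed by $\ell$ parallel copies of such
a curve give products that span $\Sym^\ell V_0$. Let $y_i$ be the class of an arc in $\mathbb D$ from $p_1$ to
$p_i$, and put $y_1=0$. Then $y_2,\dots,y_m$ form a basis of a complement of $V_0$, and any arc in $\mathbb D$
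from $p_i$ to $p_j$ has class $y_j-y_i$.

To choose the arcs we use the bracketing rule familiar from tensor products of representations of
$\mathfrak{sl}_2$. To integers $0\le b_i\le n_i$ we associate a word with $m$ blocks, whose $i$-th block consists
of $b_i$ right brackets followed by $n_i-b_i$ left brackets. Its weight is $b=\sum b_i$. The number $W_b$ of words
of weight $b$ is the coefficient of $x^b$ in $\prod_i(1+x+\dots+x^{n_i})$. Match brackets in the usual way, and
call a word good if all its right brackets are matched.

No matched pair encloses an unmatched bracket. So in a word that is not good, the last unmatched right bracket is
the last right bracket of its block. Reversing it gives a word of weight $b-1$ in which it has become the first
unmatched left bracket. This operation is therefore injective, and there are at least $W_b-W_{b-1}$ good words of
weight $b$, where $W_{-1}=0$.

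In a good word each matched pair has its left bracket in some block $i$ and its right bracket in a block $j>i$, and
the pairs do not cross. Think of $p_1,\dots,p_m$ as lying in order on a diameter of $\mathbb D$. The pairs are then
realized by $b$ disjoint arcs in the upper half of $\mathbb D$, with at most $n_i$ ends at $p_i$. The product of their
classes is $\prod(y_j-y_i)$. In the lexicographic order with $y_m>\dots>y_2$, its leading monomial is
$y_2^{b_2}\cdots y_m^{b_m}$. Since $b_1=0$, different good words give linearly independent products.

Combining $b$ such arcs with $k-b$ closed curves, we see that the span has dimension at least
\[
\sum_{b=0}^k(W_b-W_{b-1})\dim\Sym^{k-b}V_0 .
\]
This is the coefficient of $x^k$ in $(1-x)\big(\sum_b W_bx^b\big)(1-x)^{-2g}$, which is $\beta_k$.
\end{proof}

Given a $k$-system, choose thin closed neighborhoods $U_a$ of the $\Gamma_a$ in $\So$ that are at positive
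$\hat d$-distance from one another. For closed curves they are annuli, and for arcs they are strips that are sectors
near the two ends. Choose smooth maps $\theta_a:\So\to S^1\subset\C$ that equal $1$ outside $U_a$, wind once
monotonically across $U_a$, and take the regular value $-1$ exactly on $\Gamma_a$. We arrange that $\theta_a$ depends
only on $\arg z$ near each zero, so that it is Lipschitz for $\hat d$. Define the continuous map
$\Psi_\Gamma:H^1(\Sigma)\to\C^k\times\R$ by
\[
\Psi_\Gamma(v)=\Big(\int_\Sigma(1-\theta_1)P_v-\frac1k,\ \dots,\ \int_\Sigma(1-\theta_k)P_v-\frac1k,\
\int_\Sigma P_v-1\Big).
\]
For $k=0$ only the last component is present. For $k\ge1$ let $\mathcal R$ be the closed ray
$\{(s,\dots,s,0):s\ge0\}$.

\begin{lem}\label{link}
Let $\Gamma$ be a $k$-system with $0\le k\le2g-3$. There is $C$, independent of $\lambda$, such that for all
$v\in H^1(\Sigma)$:
\begin{enumerate}
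\item if $k\ge1$ and $\Psi_\Gamma(v)\in\mathcal R$, then $I(v)\ge8\pi k\lambda-C$;
\item if $\Psi_\Gamma(v)=0$, then $I(v)\ge8\pi(k+1)\lambda-C$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $N(v)=\lambda$, $\mu_v=P_v\,dA$ and $I(v)=E(v)-1$. For $k=0$ we apply Proposition \ref{IMT} with
$\ell=1$. Let $k\ge1$. Since $|1-\theta_a|\le2$, we have $\mu_v(U_a)\ge1/(2k)$. For small $r$, every tuple
$(x_1,\dots,x_k)\in\prod U_a$ is $r$-admissible and has at most $n_i$ points in $B(p_i,r)$. So (i) follows from
Proposition \ref{IMT}.

Now let $\Psi_\Gamma(v)=0$. We claim that if $r$ is small, independently of $v$ and $\lambda$, then every such tuple
satisfies
\[
\mu_v\Big(\bigcup_a\hat B(x_a,r)\Big)\le1-r .
\]
If not, one of the balls $\hat B(x_a,r)$ has measure $\alpha\ge(1-r)/k$. The other balls miss $U_a$, and the complement
of all the balls has measure less than $r$. Hence, with $\zeta=1-\theta_a(x_a)$,
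\[
\frac1k=\int(1-\theta_a)\,d\mu_v=\alpha\zeta+O(r).
\]
Since $|\zeta|^2=2\operatorname{Re}\zeta$, we have $|\alpha\zeta|^2=2\alpha\operatorname{Re}(\alpha\zeta)$. It follows
that $\alpha=1/(2k)+O(r)$, which is impossible for small $r$. This proves the claim.

Adding to the tuple any point of $\So$ outside these balls produces an $r$-admissible $(k+1)$-tuple. The tuples obtained
in this way have measure at least $r(2k)^{-k}$, and (ii) follows from Proposition \ref{IMT}.
\end{proof}

\subsection{The homology of sublevel sets}

\begin{pro}\label{hom}
Let $\lambda$ be large, and choose any numbers
\[
c_k\in\big[8\pi(k+\tfrac14)\lambda,\ 8\pi(k+\tfrac34)\lambda\big],\qquad0\le k\le2g-2 .
\]
Then
\begin{align*}
\dim H_{2k+1}(I^{c_{k+1}},I^{c_k})&\ge\beta_k&&(0\le k\le2g-3),\\
\dim H_{2k}(I^{c_k},I^{c_{k-1}})&\ge\beta_k&&(1\le k\le2g-3).
\end{align*}
\end{pro}

\begin{proof}
Fix $k$. For a $k$-system $\Gamma$ and a $k$-tuple $\gamma=(\gamma_1,\dots,\gamma_k)$ of smooth loops in $\So$, put
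\[
\langle\Gamma,\gamma\rangle=\sum_{\varpi\in S_k}\prod_{i=1}^k\deg(\theta_{\varpi(i)}\circ\gamma_i).
\]
This is the natural pairing of $\Sym^kV$ with $\Sym^kH_1(\So;\Q)$, which is nondegenerate. Products of classes of loops
span the second space. By Lemma \ref{span} we can therefore fix $\beta_k$ systems and $\beta_k$ tuples of loops for which
the matrix of pairings is invertible. We may assume that the loops are transverse to the curves, and that some point
$x_0\in\So$ lies outside all the sets $U_a$. These choices do not depend on $\lambda$.

\emph{Step 1: test functions.} Let $\eps^2=\lambda^{-2}e^{-\lambda}$. For $x$ on one of the loops or equal to $x_0$, put
\[
\xi_x=\alpha_x\big(\eps^2+d(x,\cdot)^2\big)^{-2},\qquad\text{with $\alpha_x$ defined by }\ \eps^2\int_\Sigma h\,\xi_x=1 .
\]
As $\lambda\to\infty$ we have $\alpha_x\to1/(\pi h(x))$ and $\eps^2h\,\xi_x\,dA\to\delta_x$, uniformly in $x$. Consider the
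convex body
\[
\mathcal B=\Big\{(a_0,a_1e^{is_1},\dots,a_ke^{is_k})\in\R\times\C^k:\ a_0,\dots,a_k\ge0,\ \sum_{j=0}^ka_j\le\lambda^2\Big\}.
\]
It has dimension $2k+1$, and its boundary is the union of the sets $\{a_0=0\}$ and $\{\sum a_j=\lambda^2\}$. With
$x_j=\gamma_j(s_j)$ for $j\ge1$, define the continuous map
\[
v_\gamma:\mathcal B\to H^1(\Sigma),\qquad v_\gamma=\log\Big(1+\lambda^{-2}\sum_{j=0}^ka_j\xi_{x_j}\Big).
\]
Then
\begin{equation}\label{Ptest}
P_{v_\gamma}=e^{-\lambda}h+\sum_{j=0}^ka_j\,\eps^2h\,\xi_{x_j}.
\end{equation}
We have $0\le v_\gamma\le\log(1+C\sum_jd(x_j,\cdot)^{-4})$, so the lower order terms in $E(v_\gamma)$ are bounded. Also
$|\nabla v_\gamma|$ is at most the largest of the $|\nabla\log\xi_{x_j}|$ with $a_j>0$, and
\[
\int_\Sigma|\nabla\log\xi_x|^2=\int_\Sigma\frac{16\,d(x,\cdot)^2}{(\eps^2+d(x,\cdot)^2)^2}\le16\pi\log\eps^{-2}+C .
\]
So if $\ell$ of the $a_j$ are nonzero, then
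\[
I(v_\gamma)\le8\pi\ell(\lambda+2\log\lambda)+C-\sum a_j .
\]
For large $\lambda$ this shows that $v_\gamma$ maps the pair $(\mathcal B,\partial\mathcal B)$ into $(I^{c_{k+1}},I^{c_k})$.

\emph{Step 2: the degree of $\Psi_\Gamma\circ v_\gamma$ on $\partial\mathcal B$ is $\langle\Gamma,\gamma\rangle$.}
By \eqref{Ptest}, as $\lambda\to\infty$ we have $\Psi_\Gamma\circ v_\gamma=\Psi_0+o(1)(1+\sum a_j)$, where
\[
\Psi_0=\Big(\Big(\sum_{j=1}^ka_j(1-\theta_a(x_j))-\frac1k\Big)_{a=1}^k,\ \sum_{j=0}^ka_j-1\Big)
\]
does not depend on $\lambda$. If $k=0$, then $\Psi_0=a_0-1$ and the claim is clear, so let $k\ge1$.

At a zero of $\Psi_0$, each $U_a$ contains one of the points $x_1,\dots,x_k$, and hence exactly one. Say
$x_j\in U_{\varpi(j)}$. Then $a_j(1-\theta_{\varpi(j)}(x_j))=1/k$, which forces $x_j\in\Gamma_{\varpi(j)}$ and $a_j=1/(2k)$.
Consequently $a_0=\frac12$. Conversely, all such points are zeros. In particular $\Psi_0$ has no zero with $a_0=0$. Using
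compactness where $\sum a_j\le2$, and the last component elsewhere, we get $|\Psi_0|\ge c(1+\sum a_j)$ on $\partial\mathcal B$.
So for large $\lambda$ the two maps have the same degree.

At a zero, the Jacobian of $\Psi_0$ is block triangular. It has one block equal to $1$, coming from $a_0$, and for each
$j\ge1$ the $2\times2$ Jacobian of $(a_j,s_j)\mapsto a_j(1-\theta_{\varpi(j)}(\gamma_j(s_j)))$. The determinant of this block
has the sign of the crossing of $\gamma_j$ with $\Gamma_{\varpi(j)}$. Permuting $2\times2$ blocks introduces no sign. We orient
both spaces as $\C^k\times\R$, and summing over the zeros gives $\langle\Gamma,\gamma\rangle$.

\emph{Step 3: conclusion.} By Lemma \ref{link}(ii), for large $\lambda$ the map $\Psi_\Gamma$ sends $I^{c_k}$ into
$\R^{2k+1}\setminus\{0\}$. Composing with the connecting homomorphism, we obtain a linear form
\[
H_{2k+1}(I^{c_{k+1}},I^{c_k})\to\widetilde H_{2k}(I^{c_k})\to\widetilde H_{2k}(\R^{2k+1}\setminus\{0\})=\Q .
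\]
Its value on the class of $v_\gamma$ is $\langle\Gamma,\gamma\rangle$. Since the matrix of pairings is invertible, the first
inequality follows.

For $k\ge1$, Lemma \ref{link}(i) shows that $\Psi_\Gamma$ sends $I^{c_{k-1}}$ into the contractible set
$\R^{2k+1}\setminus\mathcal R$. So it also defines a linear form
\[
H_{2k}(I^{c_k},I^{c_{k-1}})\to H_{2k}(\R^{2k+1}\setminus\{0\},\ \R^{2k+1}\setminus\mathcal R)=\Q .
\]
Its value on the class of $v_\gamma|_{\partial\mathcal B}$ is again $\langle\Gamma,\gamma\rangle$. This gives the second inequality.
\end{proof}

\subsection{Counting the solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{levels} gives part (i) and the statements about level $0$; note that $\beta_0=1$. Let $t$ be small, and choose the
numbers $c_k$ of Proposition \ref{hom} to be regular values of $I$.

Fix $1\le k\le2g-2$, and consider the solutions with $c_{k-1}<I<c_k$. By Corollary \ref{energy}, they have level at most $k$. Let
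$K_1$ consist of those of level $k$, and $K_0$ of the others. The set $K_0$ is compact, by Proposition \ref{blow}(i) and because the
level is locally constant. By Theorem \ref{index}, $\ind+\nul\le2k-2$ on $K_0$.

If $K_1$ is infinite, the assertion of (ii) about level $k$ holds. If it is finite, Lemma \ref{count} and Proposition \ref{hom} give
\begin{equation}\label{final}
\sum_{v\in K_1}\dim C_{2k-1}(v)\ge\beta_{k-1},\qquad\text{and}\qquad
\sum_{v\in K_1}\dim C_{2k}(v)\ge\beta_k\ \text{ if }k\le2g-3 .
\end{equation}
The first inequality shows that $K_1$ is not empty, which settles level $2g-2$. Let $k\le2g-3$. If $v\in K_1$ has $C_{2k}(v)\ne0$,
then Theorem \ref{index} and (M1) force $\ind(v)+\nul(v)=2k$. By (M1) again, $C_{2k}(v)=\Q$ and $C_{2k-1}(v)=0$. So there are at least
$\beta_k$ such solutions, and the first inequality in \eqref{final} requires at least one more.

Adding over the levels gives the left-hand side of \eqref{all}. The product in \eqref{beta} dominates $1+x+\dots+x^{6g-6}$
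coefficientwise. So for $k\le2g-3$ we have $\beta_k\ge\binom{2g-1+k}k$, the coefficient of $x^k$ in $(1-x)^{-2g}$. These binomial
coefficients add up to $\binom{4g-3}{2g}$, and (ii) is proved.

If all solutions are nondegenerate, there are finitely many of them by compactness. By (M1), the sums in \eqref{final} are then at most
the numbers of solutions in $K_1$ of index $2k-1$ and $2k$, respectively. This proves (iii).

For (iv), we combine Proposition \ref{sard} with the fact that almost every $q$ has simple zeros, since $K_\Sigma^3$ has no base points.
For such $q$, the substitution $s=4x/(1-x)^2$ gives
\begin{align*}
\sum_{k=0}^{2g-3}\beta_k&=\operatorname*{Res}_{x=0}\frac{(1+x)^{6g-6}\,dx}{(1-x)^{2g}\,x^{2g-2}}\\
&=4^{2g-3}\operatorname*{Res}_{s=0}\frac{(1+s)^{3g-7/2}\,ds}{s^{2g-2}}=4^{2g-3}\binom{3g-\frac72}{2g-3},
\end{align*}
which is \eqref{generic}.
\end{proof}

\begin{rem}
For a nonzero holomorphic quadratic differential $\alpha$, the Gauss equation of \cite{Uhl83,HLT21} reads
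$-\Delta v=P+2e^{-v}-2$ with $P=2t^2\|\alpha\|^2e^v$. The proofs of Theorem \ref{main}(i)--(iii) apply to it with the following changes.
The potential in $E$ becomes $2v+2e^{-v}$. In \eqref{curv}, $4\omega$ becomes $2\omega$ and $\kappa$ becomes $2e^{2\omega-v}$. Level $k$
means that $\rho$ is close to $8\pi k$, the top level is $g-1$ in place of $2g-2$, and the $n_i$ in \eqref{beta} are the orders of the
zeros of $\alpha$. In particular, every total mass allowed by \cite[Theorem D]{HLT21} occurs, for every $\alpha$. This realizes each
possible degree of the blow-up divisor in the question raised there. We do not prescribe the divisor itself.
\end{rem}

\end{document}
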